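\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}\renewcommand{\P}{\mathbf P}
\newcommand{\dd}{\,\mathrm d}\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}\newcommand{\te}{\theta}\newcommand{\si}{\sigma}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newtheorem{theoremA}{Theorem}\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Exact tails and peaks of the SHE]{Exact tails and integral tests for the peaks of the stochastic heat equation with multiplicative L\'evy noise}
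\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the tail of the solution to the stochastic heat equation with multiplicative, spectrally positive L\'evy noise. The result holds in every dimension $d$, for noise with a power tail or a finite moment of order $1+2/d$, and it allows jumps of infinite variation. The answer is a saddle-point formula, which we make explicit for compound Poisson noise. It leads to integral tests for the spatial peaks, for which Chong and Kevei had found upper and lower envelopes with unspecified constants in the exponent. We show that these constants coincide and compute them. For very heavy-tailed noise we also find the exact tail of the local supremum. It reveals a logarithmic gap between the peaks on $\R^d$ and those on $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

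Let $Y$ solve the stochastic heat equation (SHE)
\begin{equation}\label{SHE}
\partial_tY(t,x)=\tfrac12\Delta Y(t,x)+Y(t,x)\dot\Lambda(t,x),\qquad Y(0,\cdot)=1,
\end{equation}
on $(0,\infty)\times\R^d$, where $\dot\Lambda$ is a L\'evy space-time white noise with positive jumps. We fix $t>0$ and ask how tall the peaks of $Y(t,\cdot)$ become at large distances. For this introduction, take the L\'evy measure
\begin{equation}\label{Pareto}
\la((0,1])=0,\qquad \la((z,\infty))=z^{-\al},\quad z\ge1 .
\end{equation}

Chong and Kevei \cite{CK} proved an integral test for the peaks on $\R^d$ when $\al>2/d$. For smaller $\al$, and for the peaks on $\Z^d$, their Theorems B and C place the growth rate between two functions of the form
\begin{equation}\label{scales}
x^{d/\al}e^{L(\log x)^{1/(1+\te_\al)}}\quad(\al<p_c),\qquad\quad
x^{d/p_c}e^{L\log x\,\log_3x/\log_2x}\quad(\al\ge p_c),
\end{equation}
with two unspecified values of $L$. Here $\log_2=\log\log$, $\log_3=\log\log\log$, and
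\[
p_c=1+\tfrac2d,\qquad \te_p=1-\tfrac d2(p-1).
\]
Their bounds on $\P(Y(t,x)>R)$ leave a corresponding gap. We replace them by an asymptotic equality.

Put $\bar\al=\al\wedge p_c$, $c_p=(2\pi)^{\te_p-1}p^{-d/2}$, $\mu_p=\int z^p\la(\mathrm dz)$ and
\begin{equation}\label{gstar}
\ga_0(p)=\bigl(\mu_pc_p\Gamma(\te_p)\bigr)^{1/\te_p},\qquad \ga_*(p)=\ga_0(p)+b_p\,\ga_0(p)^{p/2-1}.
\end{equation}
The coefficient $b_p$ is zero unless $d=1$ and $\al\ge2$. In that case, with $\mathrm B$ the beta function,
\[
b_p=p\,\mu_{p-1}c_{p-1}\,\mathrm B(\te_{p-1},\te_{p-1})\,\frac{\Gamma(\te_p+\te_{p-1})}{\Gamma(1+\te_p)} .
\]
If $\al<p_c$, let $D=\al C_\la c_\al\Gamma(\te_\al)$, where $C_\la=1$ for \eqref{Pareto}, and
\begin{equation}\label{gR}
\ga_R=\Bigl(\frac{\te_\al D\log R}{t}\Bigr)^{1/(1+\te_\al)},\qquad \si_R^2=\frac{(1+\te_\al)(\log R)^2}{t\ga_R}.
\end{equation}
If $\al\ge p_c$, let $\iota=2$ for $\al=p_c$, let $\iota=1$ for $\al>p_c$, and put
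\[
\si_R^2=\frac{d\,\log R\,(\log_2R)^2}{2\iota\log_3R}.
\]
Finally, define
\begin{equation}\label{Psi}
\Psi(R)=\frac1{\bar\al\sqrt{2\pi}\,\si_R}\ \inf_{3\bar\al/4\le p<\bar\al}\ \frac{R^{-p}e^{t\ga_*(p)}}{\te_p}
\end{equation}
and, if $\al\le2/d$,
\[
\kappa_R=\frac{(\al\ga_R/2\pi)^{d/2}}{\Gamma(\te_\al)}\times
\begin{cases}\Gamma(1-\al d/2),&\al<2/d,\\ \log R/(t\ga_R),&\al=2/d.\end{cases}
\]

\begin{theoremA}\label{A}
Assume \eqref{Pareto}. For all $d\ge1$ and $\al>0$, as $R\to\infty$,
\[
\P(Y(t,x)>R)\sim\Psi(R).
\]
If $\al\le2/d$, then also $\P(\sup_{x\in[0,1]^d}Y(t,x)>R)\sim\kappa_R\Psi(R)$.
\end{theoremA}

This precision is enough to decide, for any given function, whether the peaks exceed it.

\begin{theoremA}\label{B}
Assume \eqref{Pareto} and let $f$ be positive, nondecreasing and unbounded. Almost surely,
\[
\limsup_{x\to\infty}\frac{\max_{y\in\Z^d,|y|\le x}Y(t,y)}{f(x)}=
\begin{cases}\infty&\text{if }\int^\infty x^{d-1}\Psi(f(x))\dd x=\infty,\\ 0&\text{otherwise.}\end{cases}
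\]
If $\al\le2/d$, the same holds for $\sup_{y\in\R^d,|y|\le x}Y(t,y)$, with $\kappa_R\Psi(R)$ in place of $\Psi(R)$.
\end{theoremA}

Together with \cite[Theorem A]{CK}, this gives an explicit test for every $d$ and $\al$, on both $\R^d$ and $\Z^d$. In particular, each scale in \eqref{scales} has a single threshold.

\begin{theoremA}\label{C}
If $f$ is the function in \eqref{scales}, the upper limits in Theorem~\ref{B} are infinite for $L<L_c$ and zero for $L>L_c$, where
\[
L_c=\frac{(1+\te_\al)t}{\al\te_\al}\Bigl(\frac{d\,\te_\al D}{\al t}\Bigr)^{1/(1+\te_\al)}\quad(\al<p_c),\qquad\quad
L_c=\frac{2\iota d^2}{(d+2)^2}\quad(\al\ge p_c).
\]
\end{theoremA}

The tests see much more than $L_c$. For example, let $\al<1\wedge\frac2d$ and
\[
f(x)=x^{d/\al}e^{L_c(\log x)^{1/(1+\te_\al)}}(\log x)^b .
\]
By Theorem~\ref{B} and Corollary~\ref{stable} below, the upper limit is infinite on $\Z^d$ if and only if $2\al(1+\te_\al)b\le1$. On $\R^d$ it is infinite if and only if $2\al(1+\te_\al)b\le d+1$. So the lattice misses the tallest peaks even for very heavy tails, which cannot be seen on the scale \eqref{scales}.

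\subsection{Review of literature}
For Gaussian noise, the spatial growth of the SHE was studied in \cite{CJK}. For additive L\'evy noise, the solution is infinitely divisible, and exact tails and integral tests were obtained in \cite{CKadd}; see \cite{SW} for fractional operators. The solution to \eqref{SHE} that we use was constructed in \cite{BL,BCL}. Its moments were estimated in \cite{CKint,BCL}, including their blow-up as $p\uparrow p_c$, and spatial averages under stable noise were recently studied in \cite{JM}. The closest work is \cite{CK}, whose tail and growth bounds are the best we know of. From it we take the picture that a peak is produced by a long chain of atoms, as well as the idea of optimizing over moments close to the critical one. For stochastic differential equations with stable noise, exact tails were found in \cite{CM} from a product formula, which the SHE does not have.

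Exponential tilting followed by a local limit theorem is the classical method of \cite{BR}; see \cite{BKR} for the asymptotic normality of the tilts of a fixed law. The main task here is to find enough independence in $\log Y(t,x)$ to apply this method.

\subsection{Overview of the remaining paper}
Section~\ref{sec:pre} collects basic estimates. Section~\ref{sec:tail} proves the saddle-point formula for general noise, evaluates it, and treats the local supremum. Section~\ref{sec:peaks} proves the integral tests. Technical results are in the Appendix.

On the lattice, the saddle-point formula, the integral test and Theorem~\ref{C} hold for all noises covered by \cite[Theorem 4.3]{CK}, including one-sided stable noise. Two restrictions remain. The general formula involves the moments $\E[Y(t,x)^p]$, and we evaluate these to relative error $o(1)$ only in Theorem~\ref{closed} and Corollary~\ref{stable}. For the supremum on $\R^d$ we assume slightly more about the small jumps than \cite{CK} does.

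Constants $c,C>0$ may change from line to line. They may depend on $d,\la,t$, but they are uniform as the moment order approaches its critical value. We write $\|\cdot\|_p$ for the $L^p(\P)$ (quasi-)norm, $*$ for convolution in time, and $\wh k(w)=\int_0^\infty e^{-ws}k(s)\dd s$.

\section{Preliminaries}\label{sec:pre}

The noise is built from a Poisson process of atoms $a=(t_a,y_a,z_a)$ with intensity $\nu=\mathrm ds\dd y\,\la(\mathrm dz)$, where $\la$ is a L\'evy measure on $(0,\infty)$. Jumps smaller than $1$ are compensated. We always assume
\begin{equation}\label{small}
\int_{(0,1)}z^{p_c}|\log z|\,\la(\mathrm dz)<\infty
\end{equation}
and one of the following two conditions.

\smallskip\noindent\textbf{Condition (H).} $\la((z,\infty))\sim C_\la z^{-\al}$ as $z\to\infty$, with $C_\la>0$ and $\al\in(0,p_c]$.

\smallskip\noindent\textbf{Condition (L).} $0<\mu_{p_c}<\infty$. In this case we set $\al=p_c$.

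\smallskip\noindent
Thus $\bar\al=\al$ from now on. We call $\al<p_c$ the \emph{subcritical} case and $\al=p_c$ the \emph{critical} case. In the latter, $\iota=2$ under (H) and $\iota=1$ under (L). We write $\mu_p(I)=\int_Iz^p\la(\mathrm dz)$. The heat kernel $g(s,x)=(2\pi s)^{-d/2}e^{-|x|^2/2s}$ satisfies
\[
\int_{\R^d} g(s,x)^\zeta\dd x=c_\zeta s^{\te_\zeta-1},\qquad \Re\zeta>0 .
\]

We recall the construction from \cite{BL} and \cite[Section 1.3 and Theorem 2.1]{BCL}. A \emph{chain} is a finite, possibly empty, sequence of atoms with increasing times. If the atoms of size less than $z'$ and their compensator are removed, the solution is
\begin{equation}\label{trunc}
e^{-t\mu_1([z',1))}\sum_{(a_1,\dots,a_n)}\ \prod_{i=1}^nz_{a_i}\,g(t_{a_{i+1}}-t_{a_i},y_{a_{i+1}}-y_{a_i}),\qquad (t_{a_{n+1}},y_{a_{n+1}})=(t,x).
\end{equation}
Given the atoms of size at least $1$, this is a uniformly integrable martingale as $z'\downarrow0$, and its limit is the mild solution $Y(t,x)$. The fundamental solution $u(s,y;t,x)\ge0$ is obtained in the same way. It satisfies the Chapman--Kolmogorov equation, and $Y(t,x)=\int u(0,y;t,x)\dd y$. By shear invariance, the law of $u(r,y;r+s,x)/g(s,x-y)$ depends only on $s$. We write $W(s)$ for this ratio.

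Moving the compensation threshold from $1$ to $z_0\in(0,1)$ only multiplies $Y(t,\cdot)$ by a constant, so we may do so freely. Atoms of size at least $z_0$ are called \emph{large}, and $Y_<,u_<,W_<$ refer to the noise without them. Summing over chains of large atoms, we have, as in \cite[Section 2]{CK},
\begin{equation}\label{chain}
Y(t,x)=\sum_{(a_1,\dots,a_n)}Y_<(a_1)\,z_{a_1}u_<(a_1;a_2)\cdots z_{a_n}u_<(a_n;t,x),
\end{equation}
and similarly for $u$. If $\mu_r((0,1))<\infty$ for some $r\le1$ with $r<\al$, we also allow $z_0=0$. Then $Y_<=1$ and $u_<=g$.

Let $m_\zeta(s)=\E[Y(s,0)^\zeta]$ and $\phi_p(s)=\E[W(s)^p]$. For $p\ge1$, Chapman--Kolmogorov, independence and Minkowski's inequality give
\begin{equation}\label{sub}
m_p\le\phi_p,\qquad m_p(s+s')\le m_p(s)m_p(s'),\qquad (s+s')^{\te_p-1}\phi_p(s+s')\le s^{\te_p-1}\phi_p(s)\,m_p(s').
\end{equation}
For the last inequality, use the norm of $L^p(\P\otimes\mathrm dy)$, where $y$ is the starting point.

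Sums over atoms are computed by the Mecke formula \cite[Theorem 4.4]{LP}. For predictable $A\ge0$ and $0<p\le3$, we also use Rosenthal's inequality
\begin{equation}\label{Ros}
\E\Bigl[\Bigl(\sum_aA(a)\Bigr)^p\Bigr]\le C\int\|A\|_p^p\dd\nu+C\one_{\{p>1\}}\Bigl(\int\|A\|_p\dd\nu\Bigr)^p .
\end{equation}

The first lemma sharpens the dependence on $q$ in the moment bounds of \cite{BCL}. Its proof is in the Appendix.

\begin{lemma}\label{lem:small}
Let $\eta>0$. If $z_0$ is small enough, then for all $q<p_c$ close to $p_c$ and all $s>0$,
\[
\E[Y_<(s,0)^q]\le\E[W_<(s)^q]\le C\exp\bigl((\eta/\te_q)^{1/\te_q}s\bigr).
\]
Moreover, $\|Y_<(s,0)-1\|_q\le\|W_<(s)-1\|_q\to0$ as $s^{\te_q}/\te_q\to0$, uniformly in these $q$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $\eta,z_0,q$ be as above, and let $p<\al$ be close to $\al$, with $p\le q$. Define $Y_I,W_I$ by keeping only those large atoms whose size lies in $I$. With $\beta=C+C(\eta/\te_q)^{1/\te_q}+(C\mu_p(I)/\te_p)^{1/\te_p}$,
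\[
\E[Y_I(s,0)^p]+\E[W_I(s)^p]\le Ce^{\beta s},\qquad
\E[|W_I(s)-W_<(s)|^p]\le C\bigl(\mu_p(I)s^{\te_p}/\te_p+s\bigr)e^{\beta s}.
\]
\end{lemma}

\begin{proof}
Let $T_n$ be the contribution to $W_I$ of the chains with $n$ atoms. Summing over the last atom and using \eqref{Ros}, we bound $\E[T_{n+1}(s)^p]$ by
\[
C\mu_p(I)\int_0^s\Bigl(\frac{r(s-r)}s\Bigr)^{\te_p-1}\E[T_n(r)^p]e^{\beta(s-r)/2}\dd r
+C\one_{\{p>1\}}\Bigl(\int_0^s\|T_n(r)\|_pe^{\beta(s-r)/2p}\dd r\Bigr)^p .
\]
So each step multiplies $\sup_se^{-\beta s}\E[T_n(s)^p]$ by at most $C\mu_p(I)\beta^{-\te_p}/\te_p+C\beta^{-p}\le\frac12$. Summing over $n$ bounds $W_I$, and $Y_I$ is treated in the same way. One more application of the displayed estimate, with $W_I$ in place of $T_n$, proves the second claim.
\end{proof}

The next lemma compares a power of a sum with the sum of the powers. For a function $v\ge0$ on $\R^d$, let each of $|v|_1$ and $|v|_2$ be its value at a point or its supremum on a cube. Put $|v|=|v|_1+|v|_2$.

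\begin{lemma}\label{lem:split}
Let $F(v)=|v|_1^{p+i\xi}$ with $|\xi|\le\Xi$ and $\varrho=1\wedge\frac p2$, or let $F(v)=|v|_1^r|v|_2^{p-r}$ with $0<r<p$ and $\varrho=1\wedge r\wedge(p-r)$. Let $v_0\ge0$ and $A_e\ge0$, where $e$ runs through a countable totally ordered set and $\sum_e(|A_e|+|A_e|^p)<\infty$. Put $S_e=v_0+\sum_{e'<e}A_{e'}$. Then
\[
\Bigl|F\Bigl(v_0+\sum_eA_e\Bigr)-F(v_0)-\sum_eF(A_e)\Bigr|\le C_\Xi\sum_{\rho\in\{\varrho,p-\varrho\}}\sum_e|A_e|^\rho|S_e|^{p-\rho}.
\]
\end{lemma}

\begin{proof}
If $|v'|\le|v|$, homogeneity and H\"older continuity give
\[
|F(v+v')-F(v)|+|F(v')|\le C_\Xi|v'|^\varrho|v|^{p-\varrho}.
\]
This proves the claim for two summands. Add finitely many $A_e$ in increasing order and pass to the limit.
\end{proof}

\section{Tail asymptotics of the solution and its local supremum}\label{sec:tail}

The proofs have three ingredients.
\begin{itemize}
\item We cut the chains in \eqref{chain} at places where they gain an enormous factor. In the subcritical case such a place is a very large atom. In the critical case it is a pair of atoms that are very close in time.
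\item Chains that avoid a cut are negligible beside those that use it. As a result, the complex moments $m_\zeta$ satisfy a renewal equation up to a very small error.
\item As $p\uparrow\al$, the number of renewals diverges, and $\log Y$ satisfies a local limit theorem under the measure tilted by $Y^p$.
\end{itemize}

\subsection{Tail asymptotics for the solution}

Let $\Phi(p)=\log\E[Y(t,0)^p]$. This function is smooth and strictly convex on $(0,\al)$, and we shall see that it tends to infinity at $\al$. For large $R$, let $p_R$ solve $\Phi'(p_R)=\log R$. Then $p_R\uparrow\al$.

\begin{theorem}\label{main}
Assume \textup{(H)} or \textup{(L)}. The tail of $Y(t,x)$ is regularly varying with index $-\al$, and
\begin{equation}\label{saddle}
\P(Y(t,x)>R)\sim\frac{1}{\al\sqrt{2\pi\Phi''(p_R)}}\ \inf_{0<p<\al}R^{-p}\,\E[Y(t,x)^p].
\end{equation}
In the subcritical case, $\Phi''(p_R)\sim\si_R^2$. Furthermore,
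\begin{equation}\label{logtail}
\log\bigl(R^\al\P(Y(t,x)>R)\bigr)\sim
\begin{cases}(1+1/\te_\al)\,t\ga_R,&\al<p_c,\\[1mm] \dfrac{2\iota}d\,\dfrac{\log R\,\log_3R}{\log_2R},&\al=p_c.\end{cases}
\end{equation}
\end{theorem}

We first describe the cuts. Write $\eps=\al-p$. All asymptotic statements refer to an arbitrary sequence $p\uparrow\al$ and arbitrary cutoffs $K,\delta$ such that
\begin{equation}\label{cut}
\log K\sim(\log\eps)^2,\qquad\log(1/\delta)\sim\eps^{-3/2}.
\end{equation}

\emph{Subcritical case.} Define $Y_K,u_K,W_K$ by deleting the atoms larger than $K$. Sorting the chains by their last such atom gives
\begin{equation}\label{dec1}
Y(s,x)=Y_K(s,x)+\sum_{a:\,z_a>K}A_a(x),\qquad A_a(x)=Y(a)z_au_K(a;s,x).
\end{equation}
We set
\[
h_\zeta(s)=\E[Y_K(s,0)^\zeta],\qquad k_\zeta(s)=\mu_\zeta((K,\infty))\,c_\zeta s^{\te_\zeta-1}\E[W_K(s)^\zeta].
\]

\emph{Critical case.} Two consecutive atoms of a chain form a \emph{short link} if their times differ by at most $\delta$. Define $Y'$ and $u'$ by keeping only the chains without short links in \eqref{chain} and in its analogue for $u$. Define $u''$ by requiring in addition that the chain has no atom within time $\delta$ of the starting point. These restrictions involve only times, so shear invariance persists, and we put $W''=u''/g$. Sorting the chains by their last short link gives
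\begin{equation}\label{dec2}
Y(s,x)=Y'(s,x)+\sum_{0<t_b-t_a\le\delta}A_{ab}(x),\qquad A_{ab}(x)=Y(a)z_au_<(a;b)z_bu''(b;s,x),
\end{equation}
where $a,b$ are large atoms. With $M_\zeta=\mu_\zeta([z_0,\infty))$, we set $h_\zeta(s)=\E[Y'(s,0)^\zeta]$ and $k_\zeta=M_\zeta^2\,j_\zeta*l_\zeta$, where
\[
j_\zeta(s)=\one_{\{s\le\delta\}}c_\zeta s^{\te_\zeta-1}\E[W_<(s)^\zeta],\qquad l_\zeta(s)=c_\zeta s^{\te_\zeta-1}\E[W''(s)^\zeta].
\]

In both cases, $h_\zeta(s)$ and $k_\zeta(s)$ are Mellin transforms in $\zeta$ of positive measures. By the Mecke formula and independence in time, the $\zeta$th powers of the terms $A_a(0)$, respectively $A_{ab}(0)$, have expected sum $(k_\zeta*m_\zeta)(s)$. We therefore compare $m_\zeta$ with
\[
\wt m_\zeta=\sum_{n\ge0}k_\zeta^{*n}*h_\zeta .
\]
For a parameter $\ga\to\infty$, the letter $H$ denotes a quantity with $2\le H\le\ga^{o(1)}$, which may increase from line to line. The symbol $\ga^{-\infty}$ denotes a quantity that is $O(\ga^{-n})$ for every $n$.

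\begin{proposition}\label{prop}
Let $z_0$ be small enough and fix $\Xi>0$. There is $\ga=\ga(p)$, satisfying
\begin{equation}\label{gamma}
\ga\sim(D/\eps)^{1/\te_\al}\quad(\al<p_c),\qquad\quad\log\ga\sim\frac{2\iota}{d\eps}\log\frac1\eps\quad(\al=p_c),
\end{equation}
with the following properties.
\begin{enumerate}
\item[(R1)] $\wh k_p(\ga)=1$.
\item[(R2)] For $|p'-p|\le\eps/H$ and $s>0$,
\[
k_{p'}(s)\le H\ga(\ga s)^{1/H-1}e^{(1-1/H)\ga s},\qquad h_{p'}(s)\le He^{(1-1/H)\ga s}.
\]
\item[(R3)] $k_p(s)\ge\ga/H$ for $1\le\ga s\le2$, and $\ga\wh h_p(\ga)\ge1/H$.
\item[(R4)] $|\wh k_{p+i\xi}(\ga+iy)|\le\frac34$ for $\eps\le|\xi|\le\Xi$ and $y\in\R$.
\item[(R5)] For $s\le t$ and $|\xi|\le\Xi$, we have $m_p(s)\le2\ga^2e^{\ga s}$ and $|m_{p+i\xi}(s)-\wt m_{p+i\xi}(s)|\le\ga^{-\infty}e^{\ga s}$.
\item[(R6)] $\sup_{|y|\ge1}\E[(Y(t,0)Y(t,y))^{p/2}]\le\ga^{-\infty}e^{\ga t}$.
\end{enumerate}
\end{proposition}

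We use one observation repeatedly. If $\wh k_p(\ga)\le1$ and (R3) holds, a step with law $e^{-\ga s}k_p(s)\dd s$ exceeds $1/\ga$ with probability at least $1/H$. Hence
\begin{equation}\label{mass}
1+\sum_{n\ge1}\int_0^te^{-\ga s}k_p^{*n}(s)\dd s\le H\ga .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop} in the subcritical case]
\textbf{Step 1: The kernel.}
Let $\ga_1=(D/\eps)^{1/\te_\al}$ and $|p'-p|\le\eps/2$. We have $\mu_{p'}([z_0,K])\le C\log K$. Lemmas~\ref{lem:small} and~\ref{lem:large}, with a fixed $q>\al$, therefore give
\begin{equation}\label{WK}
h_{p'}(s)+\E[W_K(s)^{p'}]\le Ce^{(\log K)^Cs}.
\end{equation}
They also show that $W_K(s)\to1$ and $Y_<(s,0)\to1$ in $L^{p'}$ if $s=O(1/\ga_1)$. Since $K^\eps\to1$, integration by parts yields
\begin{equation}\label{Mz}
\mu_\zeta((K,\infty))=\frac{C_\la\zeta}{\al-\zeta}+o(1/\eps),\qquad|\Re\zeta-p|\le\eps/2,\quad|\Im\zeta|\le\Xi .
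\end{equation}
By dominated convergence,
\begin{equation}\label{limit}
\wh k_{p+\eps\eta}(\ga_1(1+\omega))\to(1-\eta)^{-1}(1+\omega)^{-\te_\al},\qquad-\tfrac12\le\eta,\omega\le\tfrac12 .
\end{equation}
So (R1) has a solution $\ga\sim\ga_1$. The estimates above, together with $Y_K\ge Y_<$, give (R2) and (R3). For (R4), note that \eqref{Mz} implies
\[
|\wh k_{p+i\xi}(\ga+iy)|\le\frac{|\mu_{p+i\xi}((K,\infty))|}{\mu_p((K,\infty))}\le\frac\eps{|\eps-i\xi|}+o(1)\le2^{-1/2}+o(1).
\]

\textbf{Step 2: The error.}
Let $B=\sup_{s\le t}e^{-\ga s}m_p(s)$, which is finite by Lemma~\ref{lem:large}. Apply Lemma~\ref{lem:split} to \eqref{dec1}, ordering the atoms by time. The partial sum $S_a$ is at most the solution $Y(s,\cdot)$ computed without $a$. By the Mecke formula, H\"older's inequality and \eqref{WK}, for $\rho\in\{\varrho,p-\varrho\}$,
\begin{equation}\label{err1}
\E\sum_a|A_a|^\rho|S_a|^{p-\rho}\le C\mu_\rho((K,\infty))\,Be^{\ga s}\int_0^sr^{\te_\rho-1}\dd r\le CK^{-\varrho}Be^{\ga s}.
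\end{equation}
Thus $|m_\zeta-h_\zeta-k_\zeta*m_\zeta|(s)\le\ga^{-\infty}Be^{\ga s}$ for $\zeta=p+i\xi$. Iteration and \eqref{mass} give the same bound for $|m_\zeta-\wt m_\zeta|(s)$. Taking $\xi=0$, we find $B\le H\ga+\ga^{-\infty}B$. This proves (R5).

For (R6), use $F(v)=(v(0)v(y))^{p/2}$. The error is again bounded by \eqref{err1}. The Cauchy--Schwarz inequality and the identity $g(s,x)g(s,x-y)=g(s,x-y/2)^2e^{-|y|^2/4s}$ bound the main terms by
\[
h_p(t)+\int_0^tm_p(t-s)k_p(s)e^{-p/8s}\dd s .
\]
This is at most $\ga^{-\infty}e^{\ga t}$ by (R2) and (R5).
\end{proof}

In the critical case, $h_p$ and $l_p$ are not known explicitly, and they grow almost as fast as $m_p$. We obtain the gap in (R2) by turning an integral bound into exponential decay, in the spirit of \cite{Simon}.

\begin{proof}[Proof of Proposition~\ref{prop} in the critical case]
\textbf{Step 1: A priori bounds.}
Write $\te=\te_p=d\eps/2$ and $\ga_1=(M_pc_p\Gamma(\te))^{1/\te}$. Under (L), $M_p$ has a positive limit, and under (H), $M_p\sim\al C_\la/\eps$. So $\log\ga_1$ has the asymptotics in \eqref{gamma}. It follows that $\delta=\ga_1^{-\infty}$, while $C^{1/\eps}$, $\delta^{-\te}$ and $\ga_1^\te$ are all $\ga_1^{o(1)}$.

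By Lemma~\ref{lem:small} we can choose $z_0$ so that $m_<(s):=\E[Y_<(s,0)^p]\le Ce^{\ga_1s/4}$. By Lemma~\ref{lem:large}, there is $\bar\ga=C^{1/\eps}\ga_1$ such that
\begin{equation}\label{crude}
m_{p'}(s)\le\phi_{p'}(s)\le Ce^{\bar\ga s},\qquad|p'-p|\le\eps^2 .
\end{equation}
Superadditivity of the $p$th power in \eqref{chain} and Jensen's inequality give
\begin{equation}\label{lower}
m_p(t)\ge\sum_{n\ge0}\frac{(\ga_1t)^{n\te}}{\Gamma(1+n\te)}\ge e^{3\ga_1t/4}.
\end{equation}
Define $\ga=\inf\{w\ge\ga_1/2:\wh k_p(w)\le1\}$. Since $\wh k_p(2\bar\ga)\le CM_p^2\delta^\te/\te^2\to0$, we have $\ga\le2\bar\ga$, which proves \eqref{gamma}. By monotone convergence, $\wh k_p(\ga)\le1$.

Jensen's inequality gives $h_p\ge1$, $l_p(s)\ge c_ps^{\te-1}$ and $j_p(s)\ge c_ps^{\te-1}\one_{\{s\le\delta\}}$. This proves (R3). It also gives $\wh j_p(\ga)\ge c\delta^\te$, and hence $\wh l_p(\ga)\le H$.

\textbf{Step 2: Proof of (R2).}
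Sorting the chains by their first atom, we have
\[
Y'(s,0)=Y_<(s,0)+\sum_bY_<(b)z_bu''(b;s,0).
\]
Apply \eqref{Ros} backwards in time, with the small jumps included in the initial $\sigma$-field. By Jensen's inequality for the second integral, we get $h_p\le H(m_<+m_<*l_p)$ on $[0,1]$. Consequently,
\begin{equation}\label{int}
\int_0^1e^{-\ga s}h_p(s)\dd s\le H/\ga .
\end{equation}
Cutting a chain at a fixed time creates no short link. So the proof of \eqref{sub} gives
\[
h_p(s+s')\le h_p(s)h_p(s'),\qquad l_p(s+s')\le l_p(s)h_p(s').
\]
By \eqref{crude}, $h_p\le C$ on $[0,1/\bar\ga]$. For $1/\bar\ga\le s\le1$, it follows that
\[
e^{-\ga s}h_p(s)\le C\bar\ga\int_{s-1/\bar\ga}^se^{-\ga r}h_p(r)\dd r\le H .
\]
By \eqref{int}, there is also $s_1\le H/\ga$ with $e^{-\ga s_1}h_p(s_1)\le1/e$. Submultiplicativity now yields $h_p(s)\le He^{(1-1/H)\ga s}$ for all $s$.

For $s>1/\bar\ga$, the inequality for $l_p$ gives $\E[W''(s)^p]\le C\bar\ga s\,h_p(s-1/\bar\ga)$. Thus $\E[W''(s)^p]$ obeys the same bound as $h_p$, with a larger $H$. H\"older interpolation with \eqref{crude} extends both bounds to $|p'-p|\le\eps/H$. Therefore $k_{p'}(s)\le Hs^{2\te_{p'}-1}e^{(1-1/H)\ga s}$, and (R2) follows.

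\textbf{Step 3: The error.}
Order the pairs $(a,b)$ in \eqref{dec2} by $t_b$, and then by $t_a$. No chain that contributes to the partial sum $S_{ab}$ contains both $a$ and $b$. Indeed, in such a chain the link ending at $b$ would be short and would not precede $(a,b)$. Hence
\[
S_{ab}(x)\le Y(s,x)+Y(a)z_au(a;s,x)+Y(b)z_bu(b;s,x),
\]
where the fields on the right are computed without $a$ and $b$.

Let $B(s)=\sup_{r\le s}e^{-\ga r}m_p(r)\ge1$. By \eqref{sub} and \eqref{crude}, $\phi_p(r)\le C\bar\ga B(s)e^{\ga r}$ for $r\le s\le t$. Put $G_a=|g(s-t_a,\cdot-y_a)|$, where $|\cdot|$ is the sum of two point evaluations. By the Mecke formula and H\"older's inequality, $\E\sum|A_{ab}|^\rho|S_{ab}|^{p-\rho}$ is at most
\[
C\bar\ga B(s)^2e^{\ga s}\iint_{0<t_b-t_a\le\delta}\bigl(z_ag(t_b-t_a,y_b-y_a)z_bG_b\bigr)^\rho\,(1+z_aG_a+z_bG_b)^{p-\rho}\,\nu(\mathrm da)\nu(\mathrm db).
\]
Split the last factor into three terms and use $G_b^\rho G_a^{p-\rho}\le G_a^p+G_b^p$. In each term, the integral over the short link is at most $C\delta^{\te_\rho}$, and $\te_\rho\ge d\varrho/2$. The remaining integrals contribute at most $CM_p/\te$. The error is therefore at most $\ga^{-\infty}B(s)^2e^{\ga s}$.

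By Lemma~\ref{lem:split} and \eqref{mass}, $|m_\zeta-\wt m_\zeta|(s)\le\ga^{-\infty}B(s)^2e^{\ga s}$. In particular,
\[
B(s)\le\ga^2+\ga^{-\infty}B(s)^2,\qquad s\le t.
\]
We also have $B(0)=1$ and $B(s+1/\bar\ga)\le CB(s)$ by \eqref{sub}. Induction in steps of length $1/\bar\ga$ gives $B(t)\le2\ga^2$. This proves (R5), and (R6) follows as in the subcritical case.

Comparing (R5) with \eqref{lower}, we see that $\ga>\ga_1/2$. By (R2), $\wh k_p$ is continuous near $\ga$. Hence (R1) holds.

\textbf{Step 4: Proof of (R4).}
Let $\zeta=p+i\xi$. By Lemma~\ref{lem:small}, $e^{-\ga s}\E[W_<(s)^\zeta]\to1$ uniformly for $s\le\delta$. Furthermore,
\[
\Bigl|\int_0^\delta s^{\te_\zeta-1}e^{-iys}\dd s\Bigr|\le\frac{\delta^\te}{|\te_\zeta|}+C\delta^\te .
\]
To see this, replace $e^{-iys}$ by $1$ for $s\le1/|y|$ and integrate by parts on the rest. Since $|c_\zeta|\le c_p$, we obtain
\[
|\wh k_\zeta(\ga+iy)|\le\frac{|\wh j_\zeta(\ga+iy)|}{\wh j_p(\ga)}\le\frac\eps{|\eps-i\xi|}+o(1)\le\frac34 .\qedhere
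\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (R1), there is a random vector $(X,T)$ with
\begin{equation}\label{XT}
\E[e^{\eta X-\omega T}]=\wh k_{p+\eps\eta}(\ga(1+\omega)).
\end{equation}
Define
\begin{equation}\label{xs}
x_p=\frac{\ga t\,\E X}{\eps\,\E T},\qquad\si^2=\frac{\ga t}{\eps^2\,\E T}\,\E\Bigl[\Bigl(X-\frac{\E X}{\E T}T\Bigr)^2\Bigr].
\end{equation}
Lemma~\ref{lem:ren} and (R5) give $m_p(t)\sim\wt m_p(t)=\ga^{o(1)}e^{\ga t}$ and $\si=\ga^{1/2+o(1)}/\eps$. In particular, $\Phi(p)\sim\ga t$ and $\si\le\ga^C$.

\textbf{Step 1: Mean and variance.}
Write $Y=Y(t,0)$ and $\mathrm d\P_p=Y^p\dd\P/m_p(t)$. Fix $v\in\R$ and let $p'=p+v/\si$. Since $\al-p'\sim\eps$, the cutoffs chosen for $p$ satisfy \eqref{cut} for $p'$ too. So $m_{p'}(t)\sim\wt m_{p'}(t)$ with the same cutoffs, and Lemma~\ref{lem:ren} shows that
\begin{equation}\label{mgf}
\E_p\bigl[e^{v(\log Y-x_p)/\si}\bigr]\to e^{v^2/2}.
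\end{equation}
The moments converge as well. Thus $\Phi'(p)=x_p+o(\si)$ and $\Phi''(p)\sim\si^2$.

\textbf{Step 2: The local limit theorem.}
By (R5) and Lemma~\ref{lem:ren}, for every $\Xi$,
\[
\si\int_{-\Xi}^\Xi\bigl|\E_p[e^{i\xi(\log Y-x_p)}]-e^{-\si^2\xi^2/2}\bigr|\dd\xi\to0 .
\]
If $\psi$ is integrable and has a compactly supported Fourier transform, Fourier inversion gives
\[
\sqrt{2\pi}\,\si\,\E_p[\psi(\log Y-x)]=e^{-(x-x_p)^2/2\si^2}\int\psi+o(1),\qquad\text{uniformly in }x\in\R .
\]
As usual (cf.\ \cite{Stone}), approximation from above and below extends this to indicators of bounded intervals. By the uniformity in $x$, it then extends to $\psi(y)=e^{-py}\one_{\{y>0\}}$. Take $p=p_R$ and $x=\log(cR)=x_p+o(\si)$, where $c>0$ is fixed. We obtain
\[
\P(Y>cR)=(cR)^{-p}m_p(t)\,\E_p[\psi(\log Y-x)]\sim\frac{c^{-\al}R^{-p}m_p(t)}{\al\sqrt{2\pi}\,\si}.
\]
This proves \eqref{saddle} and regular variation.

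\textbf{Step 3: The leading order.}
The left-hand side of \eqref{logtail} equals $\eps\log R+\Phi(p)+O(\log\ga)$.

In the subcritical case, \eqref{limit} shows that $X$ and $T$ converge, with all moments, to independent gamma variables of shapes $1$ and $\te_\al$. Hence
\begin{equation}\label{epsR}
\log R\sim\frac{\ga t}{\te_\al\eps},\qquad\si^2\sim\frac{(1+\te_\al)\ga t}{(\te_\al\eps)^2}.
\end{equation}
With \eqref{gamma}, this gives $\ga\sim\ga_R$, $\si\sim\si_R$ and \eqref{logtail}.

In the critical case, \eqref{gamma} implies $\Phi(p-\eta\eps)=o(\Phi(p))$ for each $\eta>0$. By convexity, $\Phi(p)=o(\eps\Phi'(p))=o(\eps\log R)$. On the other hand, $\log R=x_p+o(\si)\le H\ga$. So $\log_2R\sim\log\ga$, and \eqref{gamma} gives $\eps\sim2\iota\log_3R/(d\log_2R)$. This proves \eqref{logtail}.
\end{proof}

\subsection{Evaluation of the formula}

\begin{theorem}\label{closed}
Assume \textup{(H)} or \textup{(L)}, and let $\la$ be finite. Put $C_0=e^{-\al t\mu_1((0,1))}$. Then
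\[
\E[Y(t,x)^p]\sim C_0\,\te_p^{-1}e^{t\ga_*(p)}\quad(p\uparrow\al),\qquad\quad\P(Y(t,x)>R)\sim C_0\Psi(R)\quad(R\to\infty).
\]
\end{theorem}

\begin{proof}
Take $z_0=0$, which removes the factor $C_0$. Write $m=m_p$, $\te=\te_p$ and $k(s)=\mu_pc_ps^{\te-1}$.

\textbf{Step 1: An expansion.}
We have $Y(s,0)=1+\sum_aA_a$ with $A_a=Y(a)z_ag(s-t_a,y_a)$. Let $S_a=1+\sum_{t_b<t_a}A_b$. If $d=1$ and $\al\ge2$, put $\chi=1$ and $r_0=(p-2)\vee\frac12$. Otherwise $p<2$, and we put $\chi=0$ and $r_0=p/2$. In both cases,
\[
(1+x)^p-1=x^p+\chi p\,x^{p-1}+O(x^{r_0}),\qquad x>0 .
\]
Summing $(S_a+A_a)^p-S_a^p$ over $a$, we get
\begin{equation}\label{exp}
m=1+k*m+\chi pJ_{p-1}+O(J_{r_0}),\qquad J_r(s)=\E\sum_aA_a^rS_a^{p-r}.
\end{equation}

Put $k^{(r)}(s)=\mu_rc_r\mathrm B(\te_r,\te_r)s^{\te_r}k(s)$ and $\bar k=k+\chi p\,k^{(p-1)}$. Let $w$ be the point at which the Laplace transform of $\bar k$ equals $1$, that is,
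\[
(\ga_0/w)^\te\bigl(1+\te b_pw^{-\te_{p-1}}\bigr)=1 .
\]
We have $w^{-\te}\le\ga_0^{-\te}\le C\eps$. If $\chi=1$, then $\te_{p-1}=\te+\frac12$. Hence, in all cases,
\[
w=\ga_*(p)+O(\ga_0^{-2\te})=\ga_*(p)+o(1).
\]

\textbf{Step 2: The cross terms.}
Let $B=\sup_{s\le t}e^{-ws}m(s)$. For the values of $r$ in \eqref{exp}, and with $\varrho=1\wedge r\wedge(p-r)$, we claim that
\begin{equation}\label{J}
J_r(s)=(k^{(r)}*m)(s)+O\bigl(s^{\te_r}+w^{-\te_r-\te_{p-\varrho}}Be^{ws}\bigr).
\end{equation}
By the Mecke formula, $J_r(s)=\mu_r\iint g(s-t_a,y_a)^r\,\E[Y(a)^rS_a^{p-r}]\dd y_a\dd t_a$. Apply Lemma~\ref{lem:split} to the pair
\[
(Y(a),S_a)=(1,1)+\sum_{t_b<t_a}Y(b)z_b\,\bigl(g(t_a-t_b,y_a-y_b),\,g(s-t_b,y_b)\bigr).
\]
The term $(1,1)$ contributes $O(s^{\te_r})$. The diagonal terms contribute $k^{(r)}*m$, because
\[
\int_0^s\!\!\int g(s',y)^rg(s-s',x-y)^r\dd y\dd s'=c_r\mathrm B(\te_r,\te_r)s^{\te_r}g(s,x)^r .
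\]
The partial sums are at most $(Y(a),Y(s,0))$ computed without $b$. So, for fixed $a$, H\"older's inequality bounds the expected error by
\[
CBe^{ws}\sum_\rho\int_0^{t_a}\bigl[(t_a-t_b)^{\te_\rho-1}+(s-t_b)^{\te_\rho-1}\bigr]e^{-\rho w(s-t_b)/p}\dd t_b\le CBe^{ws}w^{-\te_{p-\varrho}}e^{-cw(s-t_a)}.
\]
Integration against $(s-t_a)^{\te_r-1}\dd t_a$ proves \eqref{J}.

For $r=r_0$, we have $\te_{r_0}-1\ge c\te$ and $\te_{p-\varrho}\ge c$. For $\chi=1$ and $r=p-1$, the exponent $\te_r+\te_{p-\varrho}$ equals $1+2\te$ if $p\ge2$ and exceeds $2$ if $p<2$. Since $w^{-\te}\le C\eps$, the coefficient of $Be^{ws}$ in \eqref{J} is always $o(\te/w)$. Likewise,
\[
(k^{(r_0)}*m)(s)\le C\te w^{-\te_{r_0}}Be^{ws}=o(\te/w)Be^{ws}.
\]
Altogether,
\begin{equation}\label{ren2}
|m-1-\bar k*m|(s)\le Cs^{1/2}+o(\te/w)Be^{ws},\qquad s\le t .
\end{equation}

\textbf{Step 3: The moments.}
The law $e^{-ws}\bar k(s)\dd s$ has mean $\sim\te/w$ and second moment $O(\te/w^2)$. By Lorden's inequality \cite{Lorden}, a renewal measure whose step has mean $e_1$ and second moment $e_2$ gives mass at most $s/e_1+e_2/e_1^2$ to an interval of length $s$. Here this is at most $C(1+ws)/\te$.

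Let $\bar m=\sum_n\bar k^{*n}*1$. It follows that $e^{-ws}\bar m(s)\le C/\te$ and, by \eqref{ren2},
\[
e^{-ws}|m-\bar m|(s)\le o(1/\te)+o(B),\qquad s\le t.
\]
Hence $B\le C/\te$, and the right-hand side is $o(1/\te)$. Lemma~\ref{lem:ren}(i), with kernel $\bar k$ and $h=1$, gives $\bar m(t)\sim e^{wt}/\te$. This proves the first assertion.

\textbf{Step 4: The tail.}
The infima in \eqref{Psi} and \eqref{saddle} are attained at points tending to $\al$, so they are asymptotically equal. It remains to find $\Phi''(p_R)$ in the critical case.

We have $\Phi=\Phi_0+o(1)$ with $\Phi_0=t\ga_*-\log\te_p$. Cauchy's estimates give $\partial_p^j\mu_p=O(\eps^{-j}\mu_p)$. Differentiation then yields
\[
\Phi_0^{(j)}(p)\sim t\ga_0\,(\eps^{-1}\log\ga_0)^j,\qquad j=1,2 .
\]
These expressions change by a factor $1+o(1)$ when $p$ moves by $1/\si=\ga_0^{-1/2+o(1)}$. Compare the first and second central differences of $\Phi$ and $\Phi_0$ with step $1/\si$. By \eqref{mgf}, we find $\Phi^{(j)}\sim\Phi_0^{(j)}$ for $j=1,2$. Therefore $\Phi''(p_R)\sim\eps^{-1}\log R\,\log_2R\sim\si_R^2$.
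\end{proof}

When $\al<1$, the infimum is elementary. The following statement includes one-sided stable noise.

\begin{corollary}\label{stable}
Let $\al<1$, $\mu_1((0,1))<\infty$ and $\la((z,\infty))=C_\la z^{-\al}$ for large $z$. Then
\[
\P(Y(t,x)>R)\sim\frac{C_0}{\al\te_\al\sqrt{2\pi}\,\si_R}\,R^{-\al}\exp\bigl((1+1/\te_\al)\,t\ga_R\bigr).
\]
\end{corollary}

\begin{proof}
Remove the compensation, and let $Y^{z'}$ be the solution with only the atoms of size at least $z'$. Positivity and the conditional Jensen inequality give
\[
\E[(Y^{z'})^p]\le\E[Y^p]\le e^{pt\mu_1((0,z'))}\E[(Y^{z'})^p].
\]
For fixed $z'$, we have $\mu_p([z',\infty))=\al C_\la/\eps+O(1)$. Since $\te_\al>1$, the corresponding $\ga_0(p)$ equals $(D/\eps)^{1/\te_\al}+o(1)$. Apply Theorem~\ref{closed} and let $z'\downarrow0$ to get $\E[Y^p]\sim\te_\al^{-1}\exp(t(D/\eps)^{1/\te_\al})$. Now minimize in \eqref{saddle}.
\end{proof}

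\subsection{Tail asymptotics for the local supremum}

Let $Q=[0,1]^d$.

\smallskip\noindent\textbf{Condition (S).} Condition (H) holds with $\al\le2/d$, and $\mu_r((0,1))<\infty$ for some $r<2/d$. If $d=1$ and $\al=2$, we require this for $r=1$.

\smallskip\noindent
Under (S), Lemma~\ref{lem:sup} provides a continuous version of $Y(t,\cdot)$, which we use.

\begin{theorem}\label{sup}
Under \textup{(S)}, $\P(\sup_{x\in Q}Y(t,x)>R)\sim\kappa_R\,\P(Y(t,0)>R)$.
\end{theorem}

\begin{proof}
If $\al=2/d$, take $z_0=0$. Write $|v|_Q=\sup_Qv$ and
\[
k^Q_\zeta(s)=\mu_\zeta((K,\infty))\int\E\bigl[|u_K(0,y;s,\cdot)|_Q^\zeta\bigr]\dd y .
\]
Apply Lemma~\ref{lem:split} to \eqref{dec1} with $F(v)=|v|_Q^\zeta$. By Lemma~\ref{lem:sup}(ii), (R5) and \eqref{WK},
\[
\E[|Y(t,\cdot)|_Q^p]\le\ga^Ce^{\ga t},\qquad\E[|Y_K(t,\cdot)|_Q^p]\le\ga^{-\infty}e^{\ga t}.
\]
By Lemma~\ref{lem:sup}(i),
\begin{equation}\label{uQ}
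\E[|u_K(0,y;s,\cdot)|_Q^p]\le\ga^Cs^{-pd/2}e^{\ga s/2}e^{-p\,\mathrm{dist}(y,Q)/\sqrt s}.
\end{equation}
So the argument for \eqref{err1} bounds the error by $\ga^CK^{-\varrho}e^{\ga t}$. With (R5), this gives
\begin{equation}\label{supmom}
\E[|Y(t,\cdot)|_Q^\zeta]=(k_\zeta^Q*\wt m_\zeta)(t)+O(\ga^{-\infty}e^{\ga t}),\qquad\zeta=p+i\xi,\quad|\xi|\le\Xi .
\end{equation}

Next, $\int|g(s,\cdot-y)|_Q^p\dd y=(2\pi s)^{-pd/2}(1+\sqrt{2\pi s/p})^d$. By Lemma~\ref{lem:sup}(i), the Laplace transform of the corresponding expression for $u_K-g$ is smaller by a factor $O(\ga^{-c}\log K)$. Hence, for $|p'-p|\le\eps/2$ and $3\ga/4\le w\le\ga$,
\[
\wh{k^Q_{p'}}(w)\sim\mu_{p'}((K,\infty))\,(2\pi)^{-p'd/2}\,\Gamma(1-p'd/2)\,w^{p'd/2-1}.
\]
Divide by $1=\wh k_p(\ga)\sim\mu_p((K,\infty))c_p\Gamma(\te_p)\ga^{-\te_p}$ and use \eqref{epsR}. This shows that $\kappa:=\wh{k^Q_p}(\ga)\sim\kappa_R$ at $p=p_R$.

The same asymptotics show that $h_\zeta*k_\zeta^Q/\kappa$ satisfies the conditions on $h_\zeta$ in (R2) and (R3). At $\zeta=p$, its Laplace transform at $\ga$ is $\wh h_p(\ga)$. So Lemma~\ref{lem:ren} applies to $k^Q_\zeta*\wt m_\zeta/\kappa$ with the same $G$, $x_p$ and $\si$ as for $\wt m_\zeta$. By \eqref{supmom}, Step 2 of the proof of Theorem~\ref{main} now gives the result.
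\end{proof}

Theorems~\ref{closed} and~\ref{sup} prove Theorem~\ref{A}.

\section{The spatial peaks of the solution}\label{sec:peaks}

\begin{theorem}\label{peaks}
Assume \textup{(H)} or \textup{(L)}, and let $f$ be positive, nondecreasing and unbounded. Almost surely,
\[
\limsup_{x\to\infty}\frac{\max_{y\in\Z^d,|y|\le x}Y(t,y)}{f(x)}=
\begin{cases}\infty&\text{if }\int^\infty x^{d-1}\,\P(Y(t,0)>f(x))\dd x=\infty,\\0&\text{otherwise.}\end{cases}
\]
Under \textup{(S)}, the same holds for the supremum over $y\in\R^d$, $|y|\le x$, with an additional factor $\kappa_{f(x)}$ in the integral. In both settings, the conclusion of Theorem~\ref{C} holds.
\end{theorem}

\begin{proof}
For $y\in\Z^d$, let $V_y=Y(t,y)$ in the first setting and $V_y=\sup_{y+Q}Y(t,\cdot)$ in the second. The tail $\bar F(R)=\P(V_0>R)$ is regularly varying with index $-\al$.

If the integral converges, then $\sum_{|y|>d}\bar F(\eta f(|y|-\sqrt d))<\infty$ for every $\eta>0$. The first Borel--Cantelli lemma shows that the upper limit is zero. The divergent case needs two estimates.

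\textbf{Step 1: Peaks do not cluster.}
For every $N$ and all large $R$,
\begin{equation}\label{pair}
\sup_{y\in2\Z^d\setminus\{0\}}\P(V_0>R,\,V_y>R)\le(\log R)^{-N}\bar F(R).
\end{equation}
To prove this, take $p=p_R$. We have $\E[(V_0V_y)^{p/2}]\le\ga^{-\infty}e^{\ga t}$. In the first setting this is (R6). In the second, apply Lemma~\ref{lem:split} with $F(v)=(|v|_Q|v|_{y+Q})^{p/2}$. The error and the contribution of $Y_K$ are bounded as in \eqref{supmom}. The cubes are at distance at least $1$, so Cauchy--Schwarz and \eqref{uQ} bound the main term by
\[
\ga^Ce^{\ga t}\int_0^ts^{-pd/2}e^{-\ga s/2-c/\sqrt s}\dd s\le\ga^{-\infty}e^{\ga t}.
\]
Now \eqref{pair} follows from Markov's inequality, because $\bar F(R)\ge\ga^{-C}R^{-p}e^{\ga t}$ and $\log R\le\ga^C$.

\textbf{Step 2: Localization.}
We construct variables $V_y^{(n)}\le V_y$ that depend only on the noise within distance $n^2$ of $y$ and satisfy
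\begin{equation}\label{loc}
\P(V_y-V_y^{(n)}>1)\le Ce^{-cn^2}.
\end{equation}
Let $y=0$ and $x\in Q$. For a chain $\mathbf a$ in \eqref{trunc}, let $g_{\mathbf a}$ be its product of heat kernels. Consider a Brownian motion run backwards from $(t,x)$ to time $0$ and pinned at the atoms of $\mathbf a$. Let $P_{\mathbf a}$ be the probability that it leaves the centered ball of radius $n^2$.

Inserting the factor $1-P_{\mathbf a}$ or $P_{\mathbf a}$ in \eqref{trunc} produces two nonnegative martingales, by Chapman--Kolmogorov for the killed heat kernel. Call the limit of the first one $Y^{(n)}(t,x)$. It depends only on the noise in the ball. By Fatou's lemma, the conditional mean of $Y-Y^{(n)}$, given the atoms of size at least $1$, is at most $\sum_{\mathbf a}g_{\mathbf a}P_{\mathbf a}\prod_iz_{a_i}$, summed over chains of these atoms.

Let $r=1\wedge\frac\al2$. Jensen's inequality, subadditivity and H\"older's inequality give
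\[
\E[(Y-Y^{(n)})(t,x)^r]\le\sum_{j\ge0}C^j\Bigl(\int g_{\mathbf a}P_{\mathbf a}\Bigr)^{r/2}\Bigl(\int g_{\mathbf a}^{\,r/(2-r)}\Bigr)^{1-r/2}\le Ce^{-cn^4}.
\]
Here the integrals run over the times and positions of $j$ atoms. The first is $t^j/j!$ times a Brownian exit probability, and the second is at most $C^j/j!$.

In the first setting, take $V_0^{(n)}=Y^{(n)}(t,0)$. In the second, take the maximum of $Y^{(n)}(t,\cdot)$ over a grid of mesh $e^{-n^2}$ in $Q$. A union bound and Lemma~\ref{lem:sup}(iii) give \eqref{loc}.

\textbf{Step 3: The divergent case.}
Fix $L>0$, choose $r_n$ with $\bar F(r_n)\sim2^{-nd}$, and put $R_n=Lf(2^n)\vee r_n$. The numbers $q_n=2^{nd}\bar F(R_n)$ are bounded, $\sum q_n=\infty$, and $\log R_n\ge cn$. Let $Z_n$ be the number of $y\in2\Z^d$ with $0.6\le2^{-n}|y|\le0.9$ and $V_y^{(n)}>R_n-1$.

Suppose that $n$ is large and $q_n\ge n^{-2}$. Then \eqref{loc} gives $\E Z_n\ge cq_n$. Variables at distance more than $2n^2$ are independent, so \eqref{pair} gives
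\[
\E[Z_n^2]\le\E Z_n+(\E Z_n)^2+Cn^{2d-N}q_n\le Cq_n .
\]
Thus $\P(Z_n>0)\ge cq_n$. The $Z_n$ are independent for large $n$, so $Z_n>0$ infinitely often, almost surely. The upper limit is therefore at least $L$, and $L$ was arbitrary.

Finally, let $f$ be a function from \eqref{scales} and write it as $x^{d/\al}e^{L\ell(x)}$. By \eqref{logtail},
\[
x^d\bar F(f(x))=\exp\bigl(\al(L_c-L+o(1))\ell(x)\bigr).
\]
So the integral diverges for $L<L_c$ and converges for $L>L_c$.
\end{proof}

Together with Theorem~\ref{A}, this proves Theorems~\ref{B} and~\ref{C}.

\appendix
\section{Technical results}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Write $\te=\te_q$ and $s_0=(\te/\eta)^{1/\te}$, and assume $\te\le\eta/e$. It suffices to show that
\begin{equation}\label{goal}
\E[W_<(s)^q]\le2\quad\text{for }s\le s_0,\qquad\quad\E[W_<(s)^q]\to1\quad\text{as }s^\te/\te\to0 .
\end{equation}
Indeed, \eqref{sub} then gives $\E[W_<(s)^q]\le C(1+s/s_0)2^{s/s_0}\le Ce^{s/s_0}$. Convergence in $L^q$ follows from $\E W_<=1$ and the inequality $x^q-1-q(x-1)\ge c(|x-1|^2\wedge|x-1|^q)$ if $q\le 2$, or $x^q-1-q(x-1)\ge c|x-1|^q$ if $q>2$.

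For $d=1$ we may take $q>2$. The moment inequality for compensated Poisson integrals \cite{MR} gives
\[
\|W_<(s)-1\|_q\le C\Bigl[\bigl(\mu_2((0,z_0))s^{1/2}\bigr)^{1/2}+\bigl(\mu_2((0,z_0))s^\te/\te\bigr)^{1/q}\Bigr]\sup_{r\le s}\|W_<(r)\|_q .
\]
Applied to the Picard iterates, this proves \eqref{goal} for small $z_0$.

Now let $d\ge2$. We use size-biasing, a standard device for directed polymers (see \cite{Birkner,BL}). By Fatou's lemma, we may assume that $\la$ vanishes near $0$, provided that our bounds do not depend on this truncation.

By the Mecke formula, biasing by $W_<(s)$ adds independent atoms along a Brownian bridge. Their times and sizes form a Poisson process with intensity $\mathrm dr\,z\la(\mathrm dz)$ on $(0,s)\times(0,z_0)$. Put $\ell_i=z_i^{2/d}$. For a set $\mathbf a$ of $n$ added atoms, which divides $(0,s)$ into gaps $s_1,\dots,s_{n+1}$, let
\[
w(\mathbf a)=\frac{s\,\ell_1\cdots\ell_n}{s_1\cdots s_{n+1}},\qquad Z=\sum_{\mathbf a}w(\mathbf a).
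\]
Averaging over the original atoms and bounding the Gaussian densities, we see that the conditional mean of the biased $W_<(s)$ is at most $\sum w(\mathbf a)^{d/2}\le Z^{d/2}$. Since $q-1\le1$, Jensen's inequality gives
\[
\E[W_<(s)^q]\le\E[Z^{1-\te}]=\E\sum_{\mathbf a}w(\mathbf a)Z^{-\te}.
\]

Insert the atoms of $\mathbf a$ in order of decreasing size, starting from the endpoints $0$ and $s$. Call the nearest point already present the \emph{parent} of atom $i$, and let $d_i$ be its distance in time. The insertion multiplies $w$ by a factor in $[\ell_i/d_i,2\ell_i/d_i]$. Put $e_i=\ell_i(1\wedge\ell_i/s)$, and let $\mathbf a^*\subset\mathbf a$ consist of the atoms with $d_i<e_i$ and of their parents, other than $0$ and $s$. In $w(\mathbf a^*)$, each atom with $d_i<e_i$ contributes at least $\ell_i/d_i$. Each other atom is the parent of such an $i$ and contributes at least $1\wedge\ell_i/s$. Hence
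\[
Z\ge w(\mathbf a^*)\ge\prod_{i\in\mathbf a}\Bigl(1\vee\frac{e_i}{d_i}\Bigr),\qquad\quad w(\mathbf a)Z^{-\te}\le\prod_{i\in\mathbf a}\frac{2\ell_i}{d_i}\Bigl(1\wedge\frac{d_i}{e_i}\Bigr)^\te .
\]

For fixed sizes, integrate over the times, beginning with the last atom inserted. The $j$th atom lies in one of $2j$ half-gaps. The resulting factor $n!$ cancels the $1/n!$ in the Mecke formula. We obtain $\E[W_<(s)^q]\le\sum_{n\ge0}(4I)^n$, where
\[
I=\int_{(0,z_0)}z^{p_c}\Bigl[\frac{(1\wedge s/\ell)^\te}\te+2\log^+\frac s\ell\Bigr]\la(\mathrm dz),\qquad\ell=z^{2/d}.
\]
For $s<1$, convexity in $\log(1/\ell)$ gives
\[
(1\wedge s/\ell)^\te\le s^\te+\frac{\log(1/\ell)}{\log(1/s)}.
\]
If $s\le s_0$, then $s^\te/\te\le1/\eta$ and $\te\log(1/s)\ge1$. So \eqref{small} gives $I\le\frac18$ for small $z_0$. If $s^\te/\te\to0$, then $s\to0$ and $\te\log(1/s)\to\infty$, so $I\to0$. This proves \eqref{goal}.
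\end{proof}

\begin{lemma}\label{lem:ren}
Let $k_\zeta(s)$ and $h_\zeta(s)$ be Mellin transforms of positive measures that satisfy \textup{(R1)--(R3)} with $\ga\to\infty$. Use the notation \eqref{XT} and \eqref{xs}, and put $G=e^{\ga t}\ga\wh h_p(\ga)/\E T$.
\begin{enumerate}
\item[(i)] We have $\wt m_p(t)\sim G=\ga^{o(1)}e^{\ga t}$.
\item[(ii)] If \textup{(R4)} also holds, then $\si=\ga^{1/2+o(1)}/\eps$ and, uniformly,
\begin{align*}
\wt m_{p+v}(t)&=(1+o(1))\,G\,e^{x_pv+\si^2v^2/2}&&\text{for }v\in\mathbb C,\ |v|\le\eps\ga^{-0.45},\\
|\wt m_{p+i\xi}(t)|&\le\ga^{-\infty}G&&\text{for }\eps\ga^{-0.45}\le|\xi|\le\Xi .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K(\eta,\omega)$ be the function in \eqref{XT}, and let $\mathcal H(\eta,\omega)=\ga\wh h_{p+\eps\eta}(\ga(1+\omega))$. By (R2) and Cauchy's estimates, both are analytic for $|\Re\eta|,|\Re\omega|\le1/H$, with derivatives up to order $3$ bounded by $H$. By (R3), $T$ has density at least $1/H$ on $[1,2]$. Thus $\E T\ge1/H$ and
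\begin{equation}\label{nl1}
1-|\mathcal K(0,iy)|\ge(1\wedge y^2)/H .
\end{equation}

\textbf{Step 1: A joint bound.}
Assume (R4). The function $N(\xi,y)=(1-|\mathcal K(i\xi,iy)|^2)^{1/2}$ is even and subadditive. Indeed, it equals $2^{-1/2}\|e^{i(\xi X-yT)}-e^{i(\xi X'-yT')}\|_2$ for an independent copy $(X',T')$. Hence (R4) gives $N(\xi,y)\ge c(1\wedge|\xi|)$ for $|\xi|\le\Xi/\eps$. Since $N(\xi,0)\le H(1\wedge|\xi|)$, we also have
\[
N(0,y)\le N(\xi,y)+N(\xi,0)\le HN(\xi,y).
\]
With \eqref{nl1}, this yields
\begin{equation}\label{nl2}
1-|\mathcal K(i\xi,iy)|\ge\bigl(1\wedge(\xi^2+y^2)\bigr)/H,\qquad|\xi|\le\Xi/\eps .
\end{equation}
In particular, the covariance matrix of $(X,T)$ has eigenvalues in $[1/H,H]$. This gives the size of $\si$.

\textbf{Step 2: Inversion.}
Choose an integer $n=\ga^{o(1)}$ that exceeds the value of $H$ in (R2). By (R2), the first $n$ terms of the series for $e^{-\ga t}\wt m_{p+\eps\eta}(t)$ sum to at most $e^{H-\ga t/H}$. Convolving the bound (R2) $n$ times removes its singularity at $0$. So Plancherel's theorem gives
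\[
\int|\mathcal H\mathcal K^n|\,|\mathrm d\omega|\le e^H
\]
on vertical lines with $|\Re\omega|\le1/H$. The rest of the series equals
\begin{equation}\label{contour}
\frac1{2\pi i}\int_{\Re\omega=\beta}\frac{\mathcal H\mathcal K^n}{1-\mathcal K}(\eta,\omega)\,e^{\ga t\omega}\dd\omega,\qquad\text{provided }\mathcal K(\Re\eta,\beta)<1 .
\end{equation}
We move this contour to $\Re\omega=-\beta$. Horizontal segments vanish by the Riemann--Lebesgue lemma.

\textbf{Step 3: Small $\eta$.}
Let $|\eta|\le\ga^{-0.45}$ and $\beta=\ga^{-0.4}$. For $|\omega|\le\ga^{-0.1}$,
\[
1-\mathcal K(\eta,\omega)=(1+o(1))\,\omega\,\E T+O(H|\eta|).
\]
By Rouch\'e's theorem there is exactly one zero $\omega(\eta)$ in this disc, and $|\omega(\eta)|\le H|\eta|$. By \eqref{nl1}, there is no other zero in the strip $|\Re\omega|\le\beta$, and $|1-\mathcal K|\ge1/\ga$ on its boundary. Hence \eqref{contour} equals
\[
(1+o(1))\,\frac{\mathcal H(0,0)}{\E T}\,e^{\ga t\omega(\eta)}+O\bigl(\ga e^{H-t\ga^{0.6}}\bigr).
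\]
The error is negligible because $\ga|\omega(\eta)|\le H\ga^{0.55}$. The case $\eta=0$ proves (i), without using (R4). Implicit differentiation gives
\[
\ga t\,\omega(\eta)=x_p\eps\eta+\tfrac12\si^2\eps^2\eta^2+O(H\ga|\eta|^3),
\]
which proves the first formula in (ii).

\textbf{Step 4: Large imaginary $\eta$.}
Let $\eta=i\xi$ with $\ga^{-0.45}\le|\xi|\le\Xi/\eps$, and let $\beta=\ga^{-0.95}$. By \eqref{nl2}, $|1-\mathcal K|\ge1/\ga$ on the whole strip $|\Re\omega|\le\beta$. So \eqref{contour} is at most $\ga e^{H-t\ga^{0.05}}=\ga^{-\infty}$.
\end{proof}

\begin{lemma}\label{lem:sup}
Assume \textup{(S)}, with $z_0=0$ if $\al=2/d$. Then $Y(t,\cdot)$, $Y_K(t,\cdot)$ and $u_K(0,0;s,\cdot)$ have continuous versions. For $p<\al$ close to $\al$ and large $K$, the following hold.
\begin{enumerate}
\item[(i)] For all $s>0$,
\[
\E\Bigl[\sup_xe^{p|x|/\sqrt s}\,|u_K(0,0;s,x)-g(s,x)|^p\Bigr]\le\frac{C\log K}{1-pd/2}\,s^{c-pd/2}e^{(\log K)^Cs}.
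\]
\item[(ii)] $\E[\sup_QY(t,\cdot)^p]\le C\eps^{-2}(1+\sup_{s\le t}\E[Y(s,0)^p])$, and likewise for $Y_K$.
\item[(iii)] Some H\"older norm of $Y(t,\cdot)$ on $Q$ has a finite moment of positive order.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Small jumps.}
This step is needed only if $\al<2/d$. Choose $r\in(\al,2/d)$ with $\mu_r((0,1))<\infty$, and with $r>1$ if $d=1$. For $d\ge2$, let $\|\cdot\|$ be the norm of $C^\eta(\R^d)$ with $\eta$ small. For $d=1$, let it be the Sobolev--Slobodeckij norm of $W^{\beta,r}(\R)$, with $\beta$ slightly larger than $1/r$. The latter dominates a H\"older norm. In both cases, scaling gives
\[
\bigl\|\cosh(|\cdot|)\,g(\tau,\cdot-y)\bigr\|^r\le Ce^{r|y|}\tau^{-b},\qquad\tau\le1,
\]
where $b=r(d+\eta)/2<1$, respectively $b=(r-1+\beta r)/2<1$.

The $r$th moment of the norm of a stochastic convolution with integrand $A$ is at most $C\int\E[\|A\|^r]\dd\nu$. For $d=1$, this follows from the Burkholder--Davis--Gundy inequality and Fubini's theorem. For $d\ge2$, it follows from subadditivity, once we factor out the compensation $e^{-s\mu_1((0,z_0))}$. Apply this to the mild equation for $u_<$ and use Lemma~\ref{lem:small}. Since
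\[
\int_0^s\!\!\int g(s',y)^re^{r|y|/\sqrt s}(1-s'/s)^{-b}\dd y\dd s'\le Cs^{\te_r},
\]
we get
\begin{equation}\label{usmall}
\E\Bigl[\bigl\|\cosh(|\cdot|)\,\bigl(u_<(0,0;s,\sqrt s\,\cdot)-g(s,\sqrt s\,\cdot)\bigr)\bigr\|^r\Bigr]\le Cs^{c-rd/2}e^{Cs}.
\end{equation}
With a smooth compactly supported cutoff instead of the weight, the kernel bound becomes $Ce^{-|y|}\tau^{-b}$ for $\tau\le t$. The same argument then shows that a H\"older norm of $Y_<(t,\cdot)$ on $Q$ lies in $L^r$.

\textbf{Step 2: Large jumps.}
Write $u_K(0,0;s,\cdot)=u_<(0,0;s,\cdot)+\sum_au_K(0,0;a)z_au_<(a;s,\cdot)$, where $z_0\le z_a\le K$. By \eqref{WK} and \eqref{usmall}, the weighted supremum of the term $a$ has $L^p$ norm at most
\[
Ce^{(\log K)^Cs}\,g(t_a,y_a)\,e^{|y_a|/\sqrt s}\,z_a\,(s-t_a)^{-d/2}.
\]
Apply \eqref{Ros}. Apart from the exponential factor, its first term is at most
\[
\frac{C\log K}{1-pd/2}\,s^{\te_p-pd/2}.
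\]
The second term occurs only if $d=1$ and is at most $Cs^{p/2}$. This proves (i).

Similarly, $Y(t,\cdot)=Y_<(t,\cdot)+\sum_aY(a)z_au_<(a;t,\cdot)$. For small $\eta\ge0$, the $C^\eta(Q)$ norm of $u_<(a;t,\cdot)$ has $L^p$ norm at most $Ce^{-c|y_a|}(t-t_a)^{-(d+\eta)/2}$. With $\eta=0$, \eqref{Ros} gives (ii), because $\mu_p([z_0,\infty))$ and $(1-pd/2)^{-1}$ are both $O(1/\eps)$. With a fixed $p$ and a small $\eta>0$, it gives (iii). In particular, all these series converge locally uniformly, which provides the continuous versions.
\end{proof}

\end{document}
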